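\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tu}{\tilde u}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\C}{\mathcal C}
\newcommand{\Real}{\mathrm{Re}\,}

\begin{document}

\title{Higgs Boson Spin from Four-Lepton Event Counts\\ at Hadron Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The identification of the spin is an essential part of the measurement of Higgs boson parameters. Existing methods depend on the polarization acquired in production, on the behaviour of the decay vertex near threshold, or on a list of benchmark couplings. In this article it is shown that none of these is required. A weighted ratio $R$ of the $4e+4\mu$ and $2e2\mu$ yields is considered. For any boson with spin $J\ge1$ which decays via two real or virtual $Z$ bosons, $R\le1+f_Z(7+\sqrt{29})/20=1.316$ is proved, where $f_Z=0.511$ is fixed by the lepton couplings of the $Z$ boson. For $J\ge3$ the bound is $1.097$. Both bounds are sharp and hold for arbitrary production, polarization, parity and form factors. The Standard Model Higgs boson gives $R\simeq1.50$ at Born level. The bounds follow from an exact diagonalization of the exchange of identical leptons on four-body phase space. An extension to virtual photons and contact interactions is given, and the required event numbers are estimated for an ideal detector.
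\end{abstract}

\section{Introduction}

The Higgs mechanism requires a particle without spin. In their review of Higgs boson searches at hadron colliders, B\"uscher and Jakobs~\cite{BJ} concluded that the LHC would find this particle and measure its parameters well enough to establish its nature. The discovery at a mass of 125~GeV followed in 2012~\cite{disc}. As pointed out in the review, the spin measurement has a weak point: states with higher even spin can imitate a scalar in $H\to ZZ\to4\ell$ decays.

The analysis for arbitrary spin is due to Choi, Miller, M\"uhlleitner and Zerwas~\cite{CMMZ}. They found that an unpolarized state of even spin can reproduce all angular correlations of the Standard Model, and they proposed two remedies. The first is the correlation with the beam axis, which requires knowledge of the production mechanism. The second is the shape of the $Z^*$ mass spectrum at its endpoint, which requires slowly varying form factors. Likelihood methods for general spin-1 and spin-2 couplings were developed later~\cite{MEM}. The CMS collaboration has excluded mixed-parity spin-1 states and ten spin-2 models, with and without assumptions on production~\cite{CMSspin}, and the ATLAS collaboration has excluded further benchmarks~\cite{ATLASspin}. These results apply to the models tested. Spin zero now serves as an input to other measurements, such as that of $Z$ boson entanglement~\cite{ATLASent}.

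In $4e$ and $4\mu$ final states the two possible lepton pairings interfere. Avery {\em et al.}~\cite{Avery} showed by simulation that this improves the separation of the Higgs boson from a pseudoscalar and from a graviton-like state. The ratio of same-flavour and different-flavour rates is known to depend on the couplings of a scalar~\cite{Chen,PO}. Aguilar-Saavedra~\cite{AS} has interpreted the comparison of the two samples as a double-slit experiment, and the interference has been tested by CMS~\cite{CMSperm}. None of these studies gives a bound which covers all couplings of a given spin.

In this article such bounds are derived for every spin. Strong constructive interference turns out to be possible only for a scalar. A single weighted ratio of event counts therefore separates the Standard Model Higgs boson from all states with $J\ge1$, by a margin which does not depend on their production or on their form factors. The result is analytic. No simulation has been performed and no data have been analysed.

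In Section 2 the amplitudes and the ratio are defined, and it is shown that the $2e2\mu$ channel alone cannot provide such a test. The spectrum of the exchange operator is calculated in Section 3. The resulting bounds, the Standard Model prediction and the experimental requirements are discussed in Section 4.

\section{Four-Lepton Decays of a Boson with Arbitrary Spin}

\subsection{Decay amplitudes}

A narrow resonance $X$ is considered in its rest frame, with its mass $M$ as the unit of energy. The negative leptons are labelled 1 and 3 and the positive leptons 2 and 4. In the $2e2\mu$ channel the pairs of equal flavour are $(12)$ and $(34)$. The notation $s_{ij}=(p_i+p_j)^2$, $q_1=p_1+p_2$, $q_2=p_3+p_4$, $x=s_{12}$ and $x'=s_{34}$ is used. Three assumptions are made:
\begin{itemize}
\item The lepton masses are negligible.
\item The $2e2\mu$ amplitude is built from two chiral currents,
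\begin{equation}
A^{\chi\chi'}=T^{\chi\chi'}_{\mu\nu}(q_1,q_2)\;j^\mu_\chi(1,2)\;j^\nu_{\chi'}(3,4),\qquad\chi,\chi'=\pm1 .
\label{amp}
\end{equation}
\item The tensor $T$ does not depend on the lepton flavour. For identical leptons the amplitudes of the two pairings are subtracted.
\end{itemize}
The tensor is otherwise arbitrary and may be complex. This covers $ZZ$, $Z\gamma^*$ and $\gamma^*\gamma^*$ intermediate states, new vector bosons and current-current contact interactions. Flavour independence implies that $A^{\chi\chi}$ is symmetric under $(12)\leftrightarrow(34)$, which is called Bose symmetry below.

Once the momentum of $X$ and the rest of the event are fixed, the production process prepares a linear combination of the spin states of $X$. Every yield is a positive sum over such configurations, with the same coefficients for all flavours. The bounds below are linear inequalities between yields, so they need to be proved for one configuration only. They then hold for every production mechanism and polarization, and also for several degenerate resonances.

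\subsection{Limitations of the $2e2\mu$ channel}

Following Ref.~\cite{CMMZ}, a spin-$J$ state can be given the $XZZ$ vertex
\[
g_{\mu\nu}\,F(x,x')\,|\vec q_1|^J\,Y_{Jm}(\hat q_1),\qquad F(x',x)=(-1)^JF(x,x').
\]
If the state is unpolarized, its $2e2\mu$ distribution is that of the Standard Model multiplied by $|F|^2|\vec q_1|^{2J}$, up to normalization. Polynomials are dense in $L^2$ for every finite measure on the compact $(x,x')$ region. A polynomial $F$ can therefore be chosen such that $F|\vec q_1|^J$ approaches $[\mathrm{sign}(x-x')]^J$ in mean square with respect to the Standard Model distribution. The symmetry of $F$ can be imposed afterwards without increasing the error.

Thus, for every $J$, there are local vertices whose complete $2e2\mu$ distribution is arbitrarily close to that of the Standard Model in total variation. The threshold suppression is still present, but it is confined to an arbitrarily narrow region. No $2e2\mu$ sample of fixed size can discriminate against all of these vertices.

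\subsection{The weighted flavour ratio}

For a weight $W$, the expected sums of weights over the same-flavour ($4e+4\mu$) and different-flavour ($2e2\mu$) samples are denoted by $N_S[W]$ and $N_D[W]$. Let $u=u(s_{12},s_{34})$ be any bounded, real, symmetric function, and let $\tu=u(s_{14},s_{23})$. The product $u\tu$ does not depend on how identical leptons are labelled. The observable studied here is
\begin{equation}
R=1+\frac{N_S[u\tu]-N_D[u\tu]}{N_D[u^2]} .
\label{R}
\end{equation}
For $u=1$ it reduces to $(N_{4e}+N_{4\mu})/N_{2e2\mu}$. Cuts on the dilepton masses can be included in $u$. Full angular acceptance is assumed until Section 4.4.

In terms of Weyl spinors the momenta are $p_i=\lambda_i\lambda_i^\dagger$. The current $j_\chi(1,2)$ corresponds to the matrix $\lambda_1\lambda_2^\dagger$ or $\lambda_2\lambda_1^\dagger$, depending on the chirality. The exchange operator, including the Fermi sign, is
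\[
(UA)(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=-A(\lambda_1,\lambda_4,\lambda_3,\lambda_2).
\]
It is unitary and Hermitian with respect to the phase-space scalar product.

For $\chi=\chi'$ the squared same-flavour amplitude is $|A+UA|^2$. For $\chi\ne\chi'$ the two pairings lead to different helicity states and do not interfere. Two flavours and the statistical factor $1/4$ give $N_S$ an overall factor $1/2$ relative to $N_D$. With $B=uA$, and with a common normalization omitted, this gives
\begin{equation}
N_S[u\tu]-N_D[u\tu]=\sum_\chi\av{B^{\chi\chi},UB^{\chi\chi}},\qquad
N_D[u^2]=\sum_{\chi,\chi'}\|B^{\chi\chi'}\|^2 .
\end{equation}
Hence
\begin{equation}
R=1+f\av U ,
\label{RfU}
\end{equation}
where $f$ is the fraction of $N_D[u^2]$ with equal chiralities and $\av U$ is the normalized expectation value in these amplitudes. The function $B$ is again of the form (\ref{amp}), has the same spin as $A$ and is Bose symmetric.

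If only $Z$ bosons are exchanged, the four chirality amplitudes differ by the factors $g_\chi g_{\chi'}$ and by the relabellings $1\leftrightarrow2$ and $3\leftrightarrow4$. For every vertex and every $u$, the fraction is then
\begin{equation}
f=f_Z=\frac{g_L^4+g_R^4}{(g_L^2+g_R^2)^2}=0.511 .
\end{equation}
Here $g_L=-\frac12+\sin^2\theta_W$ and $g_R=\sin^2\theta_W=0.2315$. In this case the two equal-chirality amplitudes also give the same $\av U$, since the exchanges $1\leftrightarrow3$ and $2\leftrightarrow4$ agree on Bose-symmetric functions.

\section{The Spectrum of the Exchange Operator}

Let $\C$ be the space of square-integrable, Bose-symmetric functions of the form $T(q_1)[\lambda_1\lambda_2^\dagger,\lambda_3\lambda_4^\dagger]$, with $T$ bilinear, and let $\Pi$ be the orthogonal projector onto $\C$. The possible values of $\av U$ are determined by the eigenvalues $\nu$ of $\Pi U$ on $\C$, which are calculated in this section. The other chirality is obtained by complex conjugation and has the same spectrum.

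\subsection{Decomposition of phase space}

Momentum conservation states that the $2\times4$ matrix $\Lambda=(\lambda_1,\dots,\lambda_4)$ has orthonormal rows. Phase space, including the spinor phases, is thus $U(4)/U(2)$ with its invariant measure. This description and the associated harmonic expansion are taken from Henning and Melia~\cite{HM}. Rotations act on $\Lambda$ from the left and $U(4)$ acts from the right.

Both $U$ and $\Pi$ can be expressed through the right action. Up to its sign, $U$ is a permutation matrix, and so is the Bose symmetry. At fixed $q_1$ the spinors run over one orbit of the block-diagonal subgroup $U(2)\times U(2)$. The space $\C$ consists of the Bose-symmetric functions which, for each of the two factors, are neutral under the centre and are highest-weight vectors of spin one.

By the Peter--Weyl theorem, the space of functions is an orthogonal sum of terms $V_\rho\otimes\rho$. Here $\rho$ is an irreducible representation of $U(4)$ with highest weight $l_1\ge l_2\ge l_3\ge l_4$, and $V_\rho$ is the space of $U(2)$-invariant vectors in its dual. Rotations act on $V_\rho$ only, while $\Pi$ and $U$ act on $\rho$ only. Neutrality requires $\sum l_i=0$.

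The spin content of $V_\rho$ follows from the interlacing rule for $U(4)\supset U(3)\supset U(2)$~\cite{GW}. A $U(2)$-invariant vector exists only for $l_2\ge0\ge l_3$. There is one such vector in each $U(3)$ representation $(n_1,0,n_3)$ with $l_2\le n_1\le l_1$ and $l_4\le n_3\le l_3$, and it has $J_z=n_1+n_3$. These are the weights of $j_1\otimes j_2$, with $2j_1=l_1-l_2$ and $2j_2=l_3-l_4$. Passing to the dual does not change the spin content.

Complex conjugation combined with $1\leftrightarrow2$ and $3\leftrightarrow4$ commutes with $\Pi U$ on $\C$ and interchanges $j_1$ and $j_2$. It is therefore sufficient to take $j_1\ge j_2$. The representations are labelled by the integers
\[
L=j_1+j_2,\qquad\Delta=j_1-j_2,\qquad k=l_2\ge0,
\]
and each of them contributes to the spins
\begin{equation}
\Delta\le J\le L .
\label{spins}
\end{equation}

\subsection{Basis of amplitudes}

The eigenvalues can be calculated in any realization of $\rho$. Let $\tilde\Lambda$ be an independent complex $4\times2$ matrix with rows $\tl_i$, subject to $\Lambda\tilde\Lambda=0$. The group acts as $(\Lambda,\tilde\Lambda)\to(\Lambda G,G^{-1}\tilde\Lambda)$. The first components of $\lambda_i$ and $\tl_i$ are denoted by $a_i$ and $b_i$, and the determinants of two spinors by $\langle ij\rangle$ and $[ij]$. By the Borel--Weil theorem~\cite{GW}, $\rho$ is the space of polynomials of degrees $2j_1$, $k$, $2j_2$ and $k+\Delta$ in $a_i$, $\langle ij\rangle$, $b_i$ and $[ij]$, respectively, restricted to such matrices of rank two.

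These polynomials are evaluated on the slice
\begin{equation}
\Lambda=(g,g'),\qquad
\tilde\Lambda=\begin{pmatrix}g^{-1}\\-g'^{-1}\end{pmatrix},\qquad
g=\begin{pmatrix}\alpha&-\bar\beta\\\beta&\bar\alpha\end{pmatrix},\quad
g'=\begin{pmatrix}\gamma&-\bar\delta\\\delta&\bar\gamma\end{pmatrix}\in SU(2).
\end{equation}
No information is lost for polynomials which are neutral under the two centres. Indeed, a polynomial is only rescaled under $\Lambda\to t\Lambda$ and $\tilde\Lambda\to\tilde\Lambda t'$, with $t$ lower and $t'$ upper triangular. These transformations bring $\lambda_1\tl_1+\lambda_2\tl_2$ to the unit matrix on the dense set where
\[
Q=a_1b_1+a_2b_2\qquad\text{and}\qquad S=\langle12\rangle[12]
\]
are non-zero. The determinants of $g$ and $g'$ are then removed by neutrality, and a polynomial on $SL(2,\mathbb C)$ is fixed by its values on $SU(2)$.

The restriction to the slice commutes with the right action of $SU(2)\times SU(2)$. On neutral, Bose-symmetric vectors, $\Pi$ thus becomes the orthogonal projection, for the Haar measure, onto the nine products of $(\alpha^2,\alpha\beta,\beta^2)$ with $(\gamma^2,\gamma\delta,\delta^2)$. Four conditions restrict the combinations which occur in $\rho$:
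\begin{enumerate}
\item Under a common diagonal phase rotation of $g$ and $g'$ from the left, $a_i$ and $b_i$ have opposite charges. The degree in $\alpha,\gamma$ therefore exceeds the degree in $\beta,\delta$ by $2\Delta$. In particular, $\Delta\le2$.
\item The degree in $\tilde\Lambda$ is $L+\Delta+2k$. Bose symmetry therefore gives the sign $(-1)^{L+\Delta}$ under $g\leftrightarrow g'$.
\item Under a common left multiplication of $g$ and $g'$ the brackets are invariant, so the function has spin at most $L$. This excludes $(\Delta,L)=(1,1)$ and leaves only $(\alpha\delta-\beta\gamma)^2$ for $L=0$.
\item For $k=\Delta=0$ no brackets appear. Neutrality then implies invariance under a diagonal phase rotation of $g$ alone, which leaves only $\alpha\beta\gamma\delta$.
\end{enumerate}
All remaining combinations are realized by the polynomials in Table~\ref{t:basis}, where the abbreviations
\begin{gather*}
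\omega=\alpha\delta-\beta\gamma,\qquad\sigma=\alpha\delta+\beta\gamma,\qquad\zeta=\alpha\bar\gamma+\beta\bar\delta,\\
v=|\zeta|^2,\qquad w=|\omega|^2=1-v,\qquad z=|\alpha|^2-|\delta|^2,\qquad D=|\alpha|^2-|\gamma|^2
\end{gather*}
are used. The last two columns follow from
\begin{gather*}
a=(\alpha,-\bar\beta,\gamma,-\bar\delta),\qquad b=(\bar\alpha,-\beta,-\bar\gamma,\delta),\qquad
\langle12\rangle=\langle34\rangle=[12]=[34]=1,\\
\langle13\rangle=-[24]=\omega,\qquad\langle14\rangle=-[32]=\zeta,\qquad\langle32\rangle=-[14]=\bar\zeta,\\
\alpha\beta\bar\zeta-\gamma\delta\zeta=-z\omega,\qquad\alpha\beta\bar\zeta+\gamma\delta\zeta=\sigma-D\omega .
\end{gather*}
On the slice $Q=S=1$. After the exchange $2\leftrightarrow4$ these two factors become $z$ and $-v$.

\begin{table}[t]
\centering\footnotesize
\caption{Basis of $\C$ in each representation. Each polynomial is the product of a prefactor and a multiplier. The last two columns give the prefactor on the slice before and after the exchange $2\leftrightarrow4$, without the Fermi sign.}
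\label{t:basis}
\medskip
\begin{tabular}{l|c|l|c|l|l|l|l}
&$\Delta$&$L$&$k$&Prefactor&Multiplier&Direct&Exchanged\\\hline
I&2&$2,4,\dots$&$\ge0$&$a_1^2a_3^2[12][34]$&$Q^{L-2}S^k$&$\alpha^2\gamma^2$&$\alpha^2\gamma^2v$\\
II&1&$2,4,\dots$&$\ge0$&$a_1a_3(a_1b_4[12]+a_3b_2[34])$&$Q^{L-2}S^k$&$\alpha\gamma\omega$&$-\alpha\gamma\omega z$\\
III&1&$3,5,\dots$&$\ge0$&$a_1a_3(a_1b_4[12]-a_3b_2[34])$&$Q^{L-2}S^k$&$\alpha\gamma\sigma$&$\alpha\gamma(\sigma-D\omega)$\\
IV&0&$1,3,\dots$&$\ge1$&$[24]\sum_{j=1}^2(a_1\langle3j\rangle+a_3\langle1j\rangle)b_j$&$Q^{L-1}S^{k-1}$&$\omega\sigma$&$\omega(\sigma-D\omega)$\\
Va&0&$0,2,\dots$&$\ge1$&$-\langle13\rangle[24]$&$Q^LS^{k-1}$&$\omega^2$&$-\omega^2$\\
Vb&0&$2,4,\dots$&$\ge0$&$-a_1b_2a_3b_4$&$Q^{L-2}S^k$&$\alpha\beta\gamma\delta$&$\alpha\beta\gamma\delta$\\\hline
\end{tabular}
\end{table}

\subsection{Eigenvalues}

The Bloch vectors of $(\alpha,\beta)$ and $(\gamma,\delta)$ are independent and isotropic. Their half-sum and half-difference are orthogonal, have the lengths $\sqrt v$ and $\sqrt w$, and have the third components $z$ and $D$. Therefore
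\[
z=\sqrt v\,\xi,\qquad D=\sqrt{wy}\,\cos\psi,\qquad y=1-\xi^2,
\]
where $v\in[0,1]$, $\xi\in[-1,1]$ and $\psi\in[0,2\pi]$ are independent and uniformly distributed. The following identities are needed:
\[
4|\alpha\gamma|^2=(1+z)^2-D^2,\quad4|\beta\delta|^2=(1-z)^2-D^2,\quad
|\sigma|^2=v-z^2+D^2,\quad\Real\bar\sigma\omega=D .
\]
Together with $4\alpha\beta\gamma\delta=\sigma^2-\omega^2$, they give the averages over $\psi$
\begin{equation}
16|\alpha\beta\gamma\delta|^2\to w^2\left(1-y+\tfrac38y^2\right)+vy^2,\qquad
\Real(\bar\omega^2\alpha\beta\gamma\delta)\to-\tfrac18w^2(1+\xi^2).
\end{equation}
The part of $16|\alpha\gamma|^4$ which is even in $z$ equals $16|\alpha\beta\gamma\delta|^2+8z^2$, and the odd part of $|\alpha\gamma|^2$ is $z/2$. Imaginary parts average to zero, because $v$, $z$ and $D$ are invariant under complex conjugation. With
\[
p=\lfloor L/2\rfloor+k,\qquad r=(L-1)(L+3),
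\]
the integrals over $\xi$ for even $L\ge2$ are
\[
\av{\xi^{L-2}\left(1-y+\tfrac38y^2\right)}=\frac{r+3}{(L+1)r},\qquad\av{\xi^{L-2}y^2}=\frac8{(L+1)r}.
\]

In families I to IV the space is one-dimensional, and the squared norms on the slice are $1/9$, $1/9$, $1/9$ and $2/9$. The eigenvalues are
\begin{align}
\nu_{\rm I}&=9(-1)^{k+1}\av{|\alpha\gamma|^4z^{L-2}v^{k+1}}
=\frac{9(-1)^{k+1}}{8(L+1)(p+2)}\left[4+\frac4r+\frac{1+3/r}{(p+1)(p+3)}\right],\label{e1}\\
\nu_{\rm II}&=9(-1)^k\av{|\alpha\gamma|^2w\,z^{L-1}v^k}=\frac{9(-1)^k}{2(L+1)(p+1)(p+2)},\\
\nu_{\rm III}&=9(-1)^{k+1}\av{|\alpha\gamma|^2(v-z^2)z^{L-2}v^k}=\frac{9(-1)^{k+1}}{L(L+2)(p+2)},\\
\nu_{\rm IV}&=\tfrac92(-1)^k\av{w(v-z^2)z^{L-1}v^{k-1}}=\frac{9(-1)^k}{L(L+2)(p+1)(p+2)} .\label{e4}
\end{align}

In family V the Gram matrix $\mathcal G$ of $(\omega^2,\alpha\beta\gamma\delta)$ and the matrix elements $\mathcal N$ of $U$ are
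\[
\mathcal G=\begin{pmatrix}\frac13&-\frac1{18}\\[1mm]-\frac1{18}&\frac1{36}\end{pmatrix},\qquad
\mathcal N=\frac{(-1)^{k+1}c_p}{L+1}
\begin{pmatrix}1&-\frac{L}{4(L-1)}\\[1mm]-\frac{L+2}{4(L+3)}&\frac{L(L+2)+4p(p+2)}{16r}\end{pmatrix},
\]
with $c_p=\av{w^2v^{p-1}}=2/[p(p+1)(p+2)]$. For $L=0$ only Va is present and for $k=0$ only Vb, which gives
\begin{equation}
\nu_{\rm V}\big|_{L=0}=\frac{6(-1)^{k+1}}{k(k+1)(k+2)},\qquad
\nu_{\rm V}\big|_{k=0}=\frac{-72}{(L-1)(L+1)(L+2)(L+4)} .
\label{e5}
\end{equation}
For $L\ge2$ and $k\ge1$, the operator $\Pi U$ is represented by
\begin{equation}
\mathcal G^{-1}\mathcal N=\frac{9(-1)^{k+1}c_p}{4(L+1)r}
\begin{pmatrix}(L-1)(L+4)&K\\-2L(L-1)&2L(L+3)+6K\end{pmatrix},\qquad K=k(k+L+2).
\label{e6}
\end{equation}
Its eigenvalues are real, since $\Pi U$ is Hermitian on $\C$ for the $U(4)$-invariant scalar product. The determinant is positive, so both have the sign $(-1)^{k+1}$. Their moduli are bounded by the modulus of the trace,
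\begin{equation}
\tau=\frac{27}{(L+1)(p+1)}\left[\frac1r+\frac{3+1/r}{12p(p+2)}\right].
\label{tau}
\end{equation}
For $(L,k)=(2,1)$ the matrix is $\frac1{80}\left(\begin{smallmatrix}6&5\\-4&50\end{smallmatrix}\right)$, and its larger eigenvalue is
\begin{equation}
\nu_*=\frac{7+\sqrt{29}}{20}=0.6193 .
\end{equation}

Within each family, the moduli of (\ref{e1})--(\ref{e5}) and the quantity $\tau$ decrease with both $L$ and $k$. The extreme eigenvalues are therefore found at the lowest allowed labels, as listed in Table~\ref{t:ext}. For family V the values $\tau=19/50$ at $(2,3)$ and $\tau=61/700$ at $(4,1)$ have been used. For $L=0$ the eigenvalues are $1,-1/4,1/10,\dots$.

\begin{table}[t]
\centering
\caption{Extreme eigenvalues of $\Pi U$, with the labels $(L,k)$ at which they occur.}
\label{t:ext}
\medskip
\begin{tabular}{l|ll|ll|ll}
Family&\multicolumn{2}{c|}{Largest, $L\ge1$}&\multicolumn{2}{c|}{Largest, $L\ge3$}&\multicolumn{2}{c}{Smallest, $L\ge3$}\\\hline
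I&$23/50$&$(2,1)$&$267/1400$&$(4,1)$&$-6/25$&$(4,0)$\\
II&$1/4$&$(2,0)$&$3/40$&$(4,0)$&$-9/200$&$(4,1)$\\
III&$3/20$&$(3,1)$&$3/20$&$(3,1)$&$-1/5$&$(3,0)$\\
IV&$1/4$&$(1,2)$&$3/100$&$(3,2)$&$-1/20$&$(3,1)$\\
V&$\nu_*$&$(2,1)$&$<61/700$&&$-1/10$&$(4,0)$\\\hline
\end{tabular}
\end{table}

Thus the eigenvalue 1 is simple, and all other eigenvalues are at most $\nu_*$. The eigenvector with eigenvalue 1 is the spin-0 amplitude $A_0=j\cdot j'\propto\langle13\rangle[24]$, where $j$ and $j'$ are the two currents. For this amplitude, $UA_0=A_0$ is the familiar Fierz identity.

\subsection{Cross-check on physical phase space}

According to (\ref{spins}), $\nu_*$ must also occur for $J=0$, where it can be obtained without representation theory. Let $P=q_1+q_2$, $A_1=(j\cdot P)(j'\cdot P)$, $s=1-x-x'$ and $\kappa=s^2-4xx'$. The Schouten identity gives $U(A_1-A_0/4)=-(A_1-A_0/4)$. Integration over the lepton angles yields
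\begin{gather*}
\Pi[(s_{14}+s_{23})A_0]=\tfrac14sA_0+\tfrac12A_1,\qquad
\Pi[(s_{14}+s_{23})A_1]=-\tfrac1{16}\kappa A_0+\tfrac58sA_1,\\
\Pi[(s_{14}-s_{23})^2A_0]=\tfrac3{40}\kappa A_0+\tfrac1{20}sA_1 .
\end{gather*}
Modulo the invariant subspace spanned by $A_0$, $A_1$ and $sA_0$, the operator $\Pi U$ acts on $(x-x')^2A_0$ and $(x+x')(A_1-A_0/4)$ as $\left(\begin{smallmatrix}3/40&1/16\\-1/20&5/8\end{smallmatrix}\right)$. The eigenvalues of this matrix are $(7\pm\sqrt{29})/20$, in agreement with (\ref{e6}).

\section{Determination of Spin and Parity}

\subsection{Bounds for arbitrary spin}

By (\ref{spins}), a state of spin $J$ has components only in representations with $L\ge J$. Equation (\ref{RfU}) and Table~\ref{t:ext} therefore give the main result. {\em Under the assumptions of Section 2.1, for every production mechanism, polarization, decay tensor and weight $u$,}
\begin{align}
1-f\;&\le\;R\;\le\;1+\frac{7+\sqrt{29}}{20}\,f&&\text{for all }J\ge1,\label{b1}\\
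1-\frac6{25}\,f\;&\le\;R\;\le\;1+\frac{267}{1400}\,f&&\text{for all }J\ge3 .\label{b3}
\end{align}
For decays via $Z$ bosons the two upper bounds are $1.316$ and $1.097$. At large spin, the formulae of Section 3.3 give $R-1=O(J^{-2})$ uniformly in the couplings.

The constants cannot be improved. The representations of family V with $L=2$ contain both $J=1$ and $J=2$, and they give $\nu_*$ for $k=1$ and $-1$ for $k=0$. Those of family I with $L=4$ contain $J=3$ and $J=4$. Each eigenfunction defines an $XZZ$ vertex, after division by $u$ and by the propagators, which saturates the corresponding bound. If $u$ vanishes on a set of measure zero, the bound is approached by truncating this vertex.

The spectral gap also constrains admixtures. Let $\mathcal F$ be the fraction of the squared norm of the equal-chirality amplitudes $B$ which lies along $A_0$. For any mixture of spins and couplings,
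\begin{equation}
R\le1+f\,[\,\nu_*+(1-\nu_*)\mathcal F\,],\qquad\text{\em i.e.,}\qquad
1-\mathcal F\le\frac{1+f-R}{f(1-\nu_*)} .
\label{fid}
\end{equation}
All states with $J\ge1$ have $\mathcal F=0$. The same holds for the pseudoscalar vertex $\epsilon_{\mu\nu\rho\sigma}q_1^\rho q_2^\sigma$ with any form factor, which is orthogonal to $g_{\mu\nu}$ after integration over the lepton angles. A value of $R$ above the bound (\ref{b1}) thus establishes a component with $J^P=0^+$, and (\ref{fid}) limits the weighted fraction of everything else.

\subsection{The Standard Model Higgs boson}

At Born level the Standard Model amplitude is $A_0$ multiplied by two $Z$ propagators. These are cancelled by the choice
\begin{equation}
u=\left(1-\frac x{x_0}\right)\left(1-\frac{x'}{x_0}\right),\qquad x_0=\frac{m_Z^2}{M^2},
\label{u}
\end{equation}
which leads to
\[
B\propto h(x)h(x')A_0,\qquad h(x)=\frac{x_0-x}{x_0-x-i\varepsilon},\qquad\varepsilon=\frac{m_Z\Gamma_Z}{M^2}.
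\]
For $\Gamma_Z\to0$ the ratio reaches $1+f_Z=1.511$, the largest value possible for any particle decaying via $Z$ bosons. By (\ref{fid}), the Standard Model vertex is the only one which attains it. For $M=125$~GeV the parameters are $x_0=0.53217$ and $\varepsilon=0.01456$, and the effect of the width is bounded in the following.

Normalized phase space has the density $12\sqrt\kappa$ in $(x,x')$. The angular average of $|A_0|^2\propto s_{13}s_{24}$ is $(\kappa+12xx')/36$. With the weight $|A_0|^2$, the density of $x$ is therefore
\begin{equation}
\varrho(x)=20\int_0^{(1-\sqrt x)^2}\!\!\!\sqrt\kappa\,(\kappa+12xx')\,dx'
=5\left[1+72x^2-64x^3-9x^4+12x^2(3+4x)\ln x\right].
\end{equation}
In terms of $t=\sqrt\kappa\in[0,1-x]$ one has
\[
\left|\frac{dx'}{dt}\right|=\frac t{\sqrt{t^2+4x}}\le\frac{1-x}{1+x},\qquad
x'=\frac{(1-x)^2-t^2}{1+x+\sqrt{t^2+4x}}\le\frac{(1-x)^2-t^2}{4\sqrt x}.
\]
This gives $\varrho\le5(1-x)^5(1+3\sqrt x)/(1+x)\le10.5\,(1-x)^5$.

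Next, $(1-x)^5$ is expanded about $x_0$ as a linear term plus $(x-x_0)^2\phi(x)$. The remainder $\phi$ is non-negative by convexity, and $\int_0^1\phi\,dx=1.30$. Since $|1-h|^2=\varepsilon^2/[(x-x_0)^2+\varepsilon^2]$, it follows that
\[
\av{|1-h|^2}\le10.5\left[\pi\varepsilon(1-x_0)^5+5\varepsilon^2(1-x_0)^4\ln\frac{x_0}{1-x_0}+1.30\,\varepsilon^2\right]<0.014 .
\]
The heavier pair thus has $\av{|1-h|^2}<0.028$. The lighter pair has a squared mass of at most $1/4$ and hence $|1-h|<0.052$. The triangle inequality gives
\[
1-\mathcal F\le\av{|1-h(x)h(x')|^2}<\left(\sqrt{0.028}+0.052\right)^2<0.049 .
\]
Because $UA_0=A_0$ and $U\ge-1$, the expectation value satisfies $\av U\ge2\mathcal F-1>0.9$. Therefore
\begin{equation}
R_{\rm SM}>1.45 ,
\end{equation}
which violates (\ref{b1}). If $u$ is set to zero for dilepton masses below 5~GeV, the bound on $1-\mathcal F$ increases by less than $0.034$, and $R_{\rm SM}>1.42$.

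A closer estimate follows from $1-\av U=\|B-UB\|^2/(2\|B\|^2)$. Since $\sum_{i<j}s_{ij}=1$ and $x_0>1/2$, at most one of the four opposite-sign pairs can be resonant. Each contributes $\pi\varepsilon\varrho(x_0)$ to the numerator, in units of $\|B\|^2$ and at leading order in $\varepsilon$. With $\varrho(x_0)=0.144$, the result is
\begin{equation}
R_{\rm SM}=1+f_Z\left[1-2\pi\varepsilon\varrho(x_0)+o(\varepsilon)\right]\simeq1.50 .
\end{equation}

\subsection{Decays via photons and contact interactions}

If currents other than that of the $Z$ boson contribute, $f$ is not known in advance. For $J\ge3$ this is harmless, since $f\le1$ already gives $R\le1.191$. For $J=1$ and $J=2$ an upper bound on $f$ can be obtained from angular moments of the $2e2\mu$ sample, of the type used in spin tomography~\cite{tomo}.

Both pairs are boosted to rest along $\vec q_1$, which defines the third of three common axes. The directions of the negative leptons are denoted by $\vec n$ and $\vec n'$. At fixed $q_1$ the amplitude can be written as $3\sum T_{ij}e_ie'_j$, with $\bar e_ie_j=\frac12(\delta_{ij}-n_in_j+i\chi\epsilon_{ijk}n_k)$ and similarly for $e'$. In the Standard Model $T\propto\mathrm{diag}(d_1,d_2,d_3)$, with $d_1=d_2=1$ and $d_3=d=q_1\cdot q_2/\sqrt{xx'}$.

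Let $P^\pm_{ij}=2\,\Real(\bar T_{ii}T_{jj}\pm\bar T_{ij}T_{ji})$. Averaging the squared amplitude over $\vec n$ and $\vec n'$ with the weights on the left gives the quantities on the right:
\begin{align*}
1&\to\|T\|^2,&(2-5n_i^2)(2-5n_j'^2)&\to|T_{ij}|^2,\\
100\,n_in_jn'_in'_j&\to P^+_{ij},&-4n_kn'_k&\to\chi\chi'P^-_{ij}.
\end{align*}
In the second line $i$, $j$ and $k$ are distinct.

The coefficients $c_{12}=1-d^2/2$ and $c_{13}=c_{23}=d/2$, with $c_{ji}=c_{ij}$, satisfy $\sum_{j\ne i}c_{ij}d_j=d_i$. With $O=\sum_{i<j}c_{ij}P^-_{ij}$, $Y_{ij}=d_id_j|T_{ii}/d_i-T_{jj}/d_j|^2$ and $Z_{ij}=|T_{ij}|^2+|T_{ji}|^2$, this implies
\[
\|T\|^2-O=\sum_{i<j}\left[c_{ij}\left(Y_{ij}+2\,\Real\bar T_{ij}T_{ji}\right)+Z_{ij}\right].
\]
The modulus of this expression is at most
\[
E=\sum_{i<j}\left[|c_{ij}|\left(Y_{ij}+|T_{ij}-T_{ji}|^2\right)+(1+|c_{ij}|)Z_{ij}\right].
\]
The form $E$ is a linear combination of the $|T_{ij}|^2$ and the $P^+_{ij}$. The rules above therefore define a weight $W_f$ whose average is $\frac12(\|T\|^2+\chi\chi'O+E)$. This average is at least $\|T\|^2$ for equal chiralities and non-negative for opposite chiralities. In both cases equality holds for the Standard Model tensor. Consequently
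\begin{equation}
f\le\hat f=\frac{N_D[u^2W_f]}{N_D[u^2]},\qquad R\le1+\nu_*\hat f\quad\text{for all }J\ge1,
\label{general}
\end{equation}
while the Standard Model gives exactly $\hat f=f_Z$.

Inequality (\ref{general}) contains only measured yields and holds for all amplitudes of the form (\ref{amp}). With the mass cut at 5~GeV all weights are bounded, and the Standard Model violates the inequality. However, $W_f$ grows with $d$, and the statistical cost of measuring $\hat f$ has not been evaluated.

\subsection{Signal significance}

For decays via $Z$ bosons the test can be based on the observed value of
\[
\Sigma=N_S[u\tu]-N_D[u\tu+\mu u^2],
\]
with $u$ from (\ref{u}) and $\mu=0.316$ for $J\ge1$ or $\mu=0.097$ for $J\ge3$, {\em i.e.}, $f_Z$ times the constant in (\ref{b1}) or (\ref{b3}). For every hypothesis in the corresponding class the mean of $\Sigma$ is at most zero. Since $|u|\le1$, each event contributes a value between $-1-\mu$ and 1. For $n$ signal events and $t>0$, Hoeffding's inequality~\cite{Hoeff} gives
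\[
\mathrm{Prob}(\Sigma\ge t)\le e^{-t^2/(3n)} .
\]
In the Standard Model $\Sigma/n$ tends to a positive constant. Both error probabilities can therefore be made to fall exponentially with $n$, at a rate common to all alternatives. As shown in Section 2.2, this is impossible with $2e2\mu$ events alone.

For $N_H$ produced Higgs bosons, the $2e2\mu$ density on normalized phase space is $N_0\,G\,|h(x)h(x')|^2/u^2$, where
\[
G=60\left[f_Zs_{13}s_{24}+(1-f_Z)s_{14}s_{23}\right],\qquad N_0=N_H\frac{\Gamma_0}{\Gamma_H}.
\]
Here $\Gamma_0$ is the partial width with both propagators evaluated at zero momentum,
\[
\Gamma_0=\frac{(g_L^2+g_R^2)^2(\sqrt2G_F)^3M^7}{11520\,\pi^5}=9.6\cdot10^{-9}\ \mathrm{GeV}.
\]
At leading order in $\varepsilon$, the mean of $\Sigma$ is $0.987\,(0.987f_Z-\mu)N_0$. This amounts to $0.185N_0$ for $J\ge1$ and $0.40N_0$ for $J\ge3$.

The variance follows from the phase-space moments
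\[
\av{x^mx'^{\,m'}}=\frac{12\,m!\,(m+1)!\,m'!\,(m'+1)!}{(m+m'+2)!\,(m+m'+3)!}.
\]
They give $I=\av{Gu^2}=0.297$ and $\av{60xx'u^2}=0.154$, and hence $\tilde I=\av{G\tu^2}=f_ZI+0.154\,(1-f_Z)=0.227$. From $|h|\le1$ and the Cauchy--Schwarz inequality,
\[
\mathrm{Var}\,\Sigma\le N_0\left[\tilde I+f_ZI+\left(\sqrt{\tilde I}+\mu\sqrt I\right)^2\right],
\]
which is $0.80N_0$ for $J\ge1$ and $0.66N_0$ for $J\ge3$.

With $\Gamma_H=4.1$~MeV~\cite{YR}, the mean lies five standard deviations above zero for about $2.5\cdot10^8$ Higgs bosons in the test against all $J\ge1$. About $4\cdot10^7$ are needed against all $J\ge3$. For comparison, a cross section of 60~pb and an integrated luminosity of 3~ab$^{-1}$ correspond to $1.8\cdot10^8$ Higgs bosons per experiment.

These numbers refer to an ideal detector without background. In the fast simulation of Ref.~\cite{AS} only 12--14\% of the four-lepton decays are selected, so the full test probably requires a collider beyond the high-luminosity LHC. Background can be subtracted, since $\Sigma$ is linear in the yields, but it increases the variance.

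Angular cuts also affect the bound itself. If a flavour-blind selection removes a fraction $\eta$ of $N_D[u^2]$, the Cauchy--Schwarz inequality limits the interference in the removed region and gives $R\le1+(f\nu_*+\eta)/(1-\eta)$. For large losses the yields must therefore be corrected to full acceptance, and any extrapolation made there is an additional assumption. Finally, non-factorizable corrections and real photon emission are not of the form (\ref{amp}). Their effect on four-lepton angular distributions has been studied in Ref.~\cite{NLO}, but their effect on $R$ remains to be calculated.

\section{Conclusions}

It has been shown that the spin of the Higgs boson can be determined from its decay alone, without a model for its production and without restrictions on the form factors. The interference between identical leptons obeys a sharp bound which holds for all non-zero spins at once. For decays via $Z$ bosons the weighted flavour ratio is at most $1.316$ for $J\ge1$ and at most $1.097$ for $J\ge3$, whereas the Standard Model predicts about $1.50$. The higher-spin states which imitate the Higgs boson in all $2e2\mu$ distributions are covered by these bounds, as are pseudoscalars by the first of them. With one additional angular moment, the test extends to all flavour-independent decays via two vector or axial-vector currents.

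The bounds are exact within this class of amplitudes. Their application to data will require radiative corrections, a study of the detector acceptance and larger samples than are available at present.

\end{document}
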